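\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools,geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\psum}{\sideset{}{'}\sum}
\newcommand{\cconv}{\mathbin{{}_{\mu_1}{\boxplus}_{\mu_2}}}

\title{A short proof of freeness of type $B$ and\\ conditional freeness for random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

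\begin{abstract}
C\'ebron, Dahlqvist and Gabriel showed that randomly rotated matrices are free in expectation up to $O(N^{-2})$, and that almost surely they are asymptotically free of type $B$ and conditionally free. We derive these three statements, under the original hypotheses, from one integration by parts on the unitary group. The resulting loop equations preserve the degree, and for this reason they bound their own error terms. The proof uses no Weingarten calculus, Schur--Weyl duality, cumulants, concentration of measure or matrix norm inequality. The orthogonal case takes a few more lines.
\end{abstract}

\section{Introduction}

\subsection{Freeness of type $B$ for random matrices}

Two families of large matrices become free when one of them is conjugated by a Haar unitary matrix \cite{V91}. The normalized trace does not see matrices of bounded rank. To follow them one has to look at the order $1/N$, where the \emph{freeness of type $B$} of Biane, Goodman and Nica \cite{BGN} appears. After the works of Shlyakhtenko \cite{Shl} and of Collins, Hasebe and Sakuma \cite{CHS}, a general form of this phenomenon was established by C\'ebron, Dahlqvist and Gabriel \cite{CDG}. This note gives a short proof of their main results, which we now state. The notions of freeness involved are recalled in Section~\ref{sec:notions}.

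Let $\bA_N$ and $\bB_N$ be a $k$-tuple and an $\ell$-tuple of deterministic $N\times N$ matrices, and let $U_N$ be a Haar unitary matrix. The $U_N$ live on one probability space, with arbitrary dependence between different values of $N$. Set
\[
\A=\C\langle X_1,\dots,X_k,Y_1,\dots,Y_\ell\rangle,\quad
\A_1=\C\langle X_1,\dots,X_k\rangle,\quad
\A_2=\C\langle Y_1,\dots,Y_\ell\rangle,
\]
and, with $\tr_N=\frac1N\Tr$,
\[
\tau_N(P)=\tr_N P(\bA_N,U_N\bB_NU_N^*),\qquad P\in\A .
\]
The restrictions of $\tau_N$ to $\A_1$ and to $\A_2$ are deterministic. We write $\sigma_N:\A\to\C$ for their free product.

\begin{theorem}[{\cite[Theorem 3.3]{CDG}}]\label{th:rate}
If the sequence $\tau_N(P)$ is bounded for every $P\in\A_1\cup\A_2$, then for every $P\in\A$,
\[
\EE[\tau_N(P)]=\sigma_N(P)+O(N^{-2}).
\]
\end{theorem}

Fix $0\le k'\le k$ and $0\le\ell'\le\ell$. Let $\I_1$ be the ideal of $\A_1$ generated by $X_1,\dots,X_{k'}$, let $\I_2$ be the ideal of $\A_2$ generated by $Y_1,\dots,Y_{\ell'}$, and let $\I$ be the ideal of $\A$ generated by all these letters.

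\begin{theorem}[{\cite[Theorem 3.5]{CDG}}]\label{th:B}
Suppose that $\tau_N(P)$ has a limit $\tau(P)$ for $P\in\A_1\cup\A_2$, and that $N\tau_N(P)$ has a limit $\tau'(P)$ for $P\in\I_1\cup\I_2$. Then $\tau$ extends to $\A$ and $\tau'$ extends to $\I$ in such a way that
\begin{itemize}
\item $\EE[\tau_N(P)]\to\tau(P)$ for $P\in\A$, and $\EE[N\tau_N(P)]\to\tau'(P)$ for $P\in\I$;
\item $(\A_1,\I_1)$ and $(\A_2,\I_2)$ are free of type $B$ in $(\A,\tau,\I,\tau')$.
\end{itemize}
If the matrices of $\bA_N$ and $\bB_N$ are self-adjoint, both convergences also hold almost surely, without the expectations.
\end{theorem}

\subsection{Conditional freeness for random matrices}

Let $v_N\in\C^N$ be deterministic unit vectors, and set
\[
\varphi_N(P)=\langle P(\bA_N,U_N\bB_NU_N^*)v_N,v_N\rangle .
\]
The limit of this state is described by the \emph{conditional freeness} of Bo\.zejko, Leinert and Speicher \cite{BLS}.

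\begin{theorem}[{\cite[Theorems 1.2 and 3.10]{CDG}}]\label{th:c}
Suppose that $\tau_N(P)$ has a limit $\tau(P)$ for $P\in\A_1\cup\A_2$, and that $\varphi_N(P)$ has a limit $\varphi(P)$ for $P\in\A_1$. Then $\tau$ and $\varphi$ extend to $\A$ in such a way that
\begin{itemize}
\item $\EE[\tau_N(P)]\to\tau(P)$ and $\EE[\varphi_N(P)]\to\varphi(P)$ for $P\in\A$;
\item $\A_1$ and $\A_2$ are conditionally free with respect to $(\tau,\varphi)$, and $\varphi=\tau$ on $\A_2$.
\end{itemize}
If the matrices of $\bA_N$ and $\bB_N$ are self-adjoint, both convergences also hold almost surely, without the expectations.
\end{theorem}

For a Hermitian matrix $M$, let $\mu_M$ and $\mu_M^{v_N}$ be its spectral measures in the states $\tr_N$ and $\langle\,\cdot\,v_N,v_N\rangle$.

\begin{theorem}[{\cite[Theorem 1.1]{CDG}}]\label{th:sum}
Let $A_N$ and $B_N$ be deterministic Hermitian matrices such that $\mu_{A_N}\to\mu_1$, $\mu_{A_N}^{v_N}\to\nu_1$ and $\mu_{B_N}\to\mu_2$ in moments. Then, almost surely and in moments,
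\[
\mu_{A_N+U_NB_NU_N^*}\to\mu_1\boxplus\mu_2
\qquad\text{and}\qquad
\mu^{v_N}_{A_N+U_NB_NU_N^*}\to\nu_1\cconv\mu_2 .
\]
\end{theorem}

We also prove the real versions of these results \cite[Section 6]{CDG}; see Theorem~\ref{th:orth}. None of the statements assumes a bound on operator norms. In Theorem~\ref{th:rate} nothing is assumed about adjoints either, so H\"older's inequality cannot be used to bound the mixed moments.

\subsection{Related works}

In \cite{CDG}, Theorem~\ref{th:rate} is proved twice: from the expansion of the Weingarten function (see \cite{Col}), and from Schur--Weyl duality and matricial cumulants. Both proofs go through the geometry of the symmetric group. The almost sure statements then use concentration of the Haar measure, with Lipschitz constants given by the non-commutative H\"older inequality. The real case calls for orthogonal Weingarten calculus and a separate treatment of the two components of $O(N)$. The case $k'=k$, $\ell'=0$ of Theorem~\ref{th:B} had been obtained in \cite{CHS} by Weingarten calculus, with a moment estimate for the almost sure part. Among later developments \cite{CG,FH}, the extension by C\'ebron and Gilliers \cite{CG} takes the $O(N^{-2})$ estimate and concentration as inputs.

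Our tool is the \emph{loop equation}, or Schwinger--Dyson equation, which is classical. Its link with freeness, Lemma~\ref{lem:free} below, is due to Voiculescu \cite{V99}. The closest earlier work is that of Collins, Guionnet and Maurel-Segala \cite{CGM}, where the equation for products of traces is written down; Lemma~\ref{lem:loop} is a rescaled variant of it. They work with bounded operator norms, take the decay of covariances from \cite{Col}, and get almost sure convergence from a Jacobian estimate. In \cite[Section 5.4]{AGZ} and \cite{GN} the equations are closed by concentration of measure, again for bounded norms. Bonnin and Bordenave \cite{BoBo} use loop equations under moment assumptions to prove first-order freeness in probability, for tensors. C\'ebron and Mingo \cite{CM} use integration by parts on $O(N)$ to find the $1/N$ term of expected traces.

What this note adds is a way to get all the theorems above from the loop equation with no outside estimate. It rests on three observations.
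\begin{enumerate}
\item The equation preserves the total degree of a product of traces. In each degree there are finitely many unknowns, and the error terms are small multiples of these same unknowns. They can therefore be absorbed.
\item The coefficients stay bounded when $\tr_N$ is replaced by $\Tr$ on the ideal $\I$. The only change is that the small parameter becomes $N^{-1}$ instead of $N^{-2}$.
\item Testing the equation against the cube of its own defect gives a summable fourth moment, hence almost sure convergence.
\end{enumerate}
The first step is akin to the use of orthogonality relations to estimate the Weingarten function \cite{CoMa}. The device in the third is familiar from Stein's method \cite{Cha} and from recursive moment estimates for resolvents \cite{BES}, and variances were already bounded through Haar invariance by Pastur and Vasilchuk \cite{PV}. The algebraic passage from freeness to type $B$, and from there to conditional freeness, follows the ideas of \cite{CDG} and is proved here in full. We do not revisit the application to outliers or the all-order expansion given in that paper.

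\subsection{Organization of the paper}

Section~\ref{sec:notions} contains the definitions and a recursion for free products. In Section~\ref{sec:asymp} we state one estimate, Theorem~\ref{th:key}, and deduce Theorems~\ref{th:rate}--\ref{th:c} from it. Theorem~\ref{th:sum} follows in Section~\ref{sec:spectral}. The estimate itself is proved in Section~\ref{sec:proof}, and Section~\ref{sec:orth} treats the orthogonal groups.

\section{Notions of freeness}\label{sec:notions}

\subsection{Freeness, freeness of type $B$ and conditional freeness}

Let $\tau$ be a unital linear functional on $\A$. A \emph{centred alternating product} is a product $a_1\cdots a_n$, $n\ge1$, in which $a_j\in\A_{i_j}$, consecutive indices $i_j$ differ, and $\tau(a_j)=0$ for all $j$. These products and $1$ span $\A$.

\begin{definition}
The algebras $\A_1$ and $\A_2$ are \emph{free} with respect to $\tau$ if $\tau$ vanishes on centred alternating products. Assume that this holds.
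\begin{itemize}
\item Suppose that $\I\subset\ker\tau$, and let $\tau':\I\to\C$ be linear. The pairs $(\A_1,\I_1)$ and $(\A_2,\I_2)$ are \emph{free of type $B$} if, for every centred alternating product with a factor $a_j\in\I_{i_j}$,
\begin{equation}\label{eq:B}
\tau'(a_1\cdots a_n)=\tau'(a_j)\,\tau(a_1\cdots a_{j-1}a_{j+1}\cdots a_n).
\end{equation}
\item Let $\varphi$ be a unital linear functional on $\A$. The algebras $\A_1$ and $\A_2$ are \emph{conditionally free} with respect to $(\tau,\varphi)$ if, for every centred alternating product,
\begin{equation}\label{eq:c}
\varphi(a_1\cdots a_n)=\varphi(a_1)\cdots\varphi(a_n).
\end{equation}
\end{itemize}
\end{definition}

By freeness, the last factor of \eqref{eq:B} equals $\prod_{h=1}^{j-1}\tau(a_{j-h}a_{j+h})$ if $n=2j-1$, and $0$ otherwise \cite[Lemma 5.18]{NS}. This gives the form of the definition used in \cite{BGN}.

Two unital linear functionals on $\A_1$ and $\A_2$ have a unique common extension to $\A$ for which the two algebras are free. This is their \emph{free product}, and it is tracial when both functionals are \cite[Lectures 5 and 6]{NS}.

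\subsection{A recursion for free products}

A \emph{word} is a product of letters $X_i$ and $Y_j$; the empty word is $1$. A word is \emph{pure} if it lies in $\A_1\cup\A_2$. It is an \emph{$XY$-word} if it starts with some $X_i$ and ends with some $Y_j$. Every word that is not pure has a cyclic rotation which is an $XY$-word. For two words $p,q$, set
\[
s(p,q)=\mathbf 1_{\{q\text{ starts with some }Y_j\}}-\mathbf 1_{\{p\text{ ends with some }Y_j\}}\in\{-1,0,1\}.
\]
Let $H$ be an element of an $\A$-bimodule, and let $\partial$ be the derivation with $\partial X_i=0$ and $\partial Y_j=HY_j-Y_jH$. The Leibniz rule gives, for every word $w$,
\begin{equation}\label{eq:leibniz}
\partial w=\sum_{w=pq}s(p,q)\,pHq .
\end{equation}
Here $p$ or $q$ may be empty. A primed sum will mean that both are non-empty. For an $XY$-word, the two omitted terms have $s(1,w)=0$ and $s(w,1)=-1$.

\begin{lemma}\label{lem:free}
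If $\A_1$ and $\A_2$ are free with respect to $\sigma$, then for every $XY$-word $w$,
\[
\sigma(w)=\psum_{w=pq}s(p,q)\,\sigma(p)\sigma(q).
\]
\end{lemma}

\begin{proof}
Take $H=1\otimes1$ in $\A\otimes\A$, so that $pHq=p\otimes q$. Then $\partial a=0$ for $a\in\A_1$, and $\partial a=1\otimes a-a\otimes1$ for $a\in\A_2$. Hence $\partial$ sends a centred alternating product $a_1\cdots a_n$ to a combination of the tensors $a_1\cdots a_j\otimes a_{j+1}\cdots a_n$, $0\le j\le n$. By freeness, $\sigma\otimes\sigma$ vanishes on each of them. As $\partial1=0$, we get $(\sigma\otimes\sigma)\circ\partial=0$ on $\A$. Apply this to \eqref{eq:leibniz}.
\end{proof}

\section{Asymptotic freeness of random matrices}\label{sec:asymp}

\subsection{The main estimate and freeness up to order $O(N^{-2})$}

Call the letters $X_1,\dots,X_{k'},Y_1,\dots,Y_{\ell'}$ \emph{marked}. Put $m(w)=1$ if the word $w$ contains a marked letter, and $m(w)=0$ otherwise. The words with $m(w)=1$ span $\I$. Dropping $N$ from the notation, define
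\[
T(w)=N^{m(w)}\tau_N(w),\qquad S(w)=N^{m(w)}\sigma_N(w).
\]
Both are invariant under cyclic rotation of $w$, and they agree on pure words. Since $m(pq)=m(p)+m(q)-m(p)m(q)$, Lemma~\ref{lem:free} says that for every $XY$-word $w$,
\begin{equation}\label{eq:S}
S(w)=\psum_{w=pq}c(p,q)\,S(p)S(q),\qquad\text{where } c(p,q)=s(p,q)N^{-m(p)m(q)}.
\end{equation}
The coefficients $c(p,q)$ have modulus at most $1$ and converge as $N\to\infty$. By induction on the length, \emph{if $S(w)$ is bounded, or convergent, for every pure word, then the same is true for every word.}

\begin{theorem}\label{th:key}
Assume that $S(w)$ is bounded in $N$ for every pure word $w$. Let $\varepsilon_N=N^{-2}$ if no letter is marked, and $\varepsilon_N=N^{-1}$ otherwise.
\begin{enumerate}
\item[(i)] For all words $w_1,\dots,w_r$,
\[
\EE[T(w_1)\cdots T(w_r)]=S(w_1)\cdots S(w_r)+O(\varepsilon_N).
\]
\item[(ii)] If the matrices of $\bA_N$ and $\bB_N$ are self-adjoint, then almost surely $T(w)-S(w)\to0$ for every word $w$.
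\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof}. By linearity, Theorem~\ref{th:rate} is the case of (i) where $r=1$ and no letter is marked.

\subsection{Asymptotic freeness of type $B$}

\begin{proof}[Proof of Theorem~\ref{th:B}]
By hypothesis $S(w)$ converges for pure words, hence for all words. So $\tau=\lim\sigma_N$ exists on $\A$ and vanishes on $\I$, and $\tau'=\lim N\sigma_N$ exists on $\I$. Theorem~\ref{th:key} gives all the stated convergences.

Let $a_1\cdots a_n$ be an alternating product centred for $\tau$, and set $a_h^\circ=a_h-\sigma_N(a_h)$. By definition of the free product,
\begin{equation}\label{eq:exact}
\sigma_N(a_1^\circ\cdots a_n^\circ)=0 .
\end{equation}
Since $\sigma_N(a_h)\to0$, the limit of \eqref{eq:exact} is $\tau(a_1\cdots a_n)=0$. If moreover $a_j\in\I_{i_j}$, rewrite \eqref{eq:exact} as
\[
N\sigma_N(a_1^\circ\cdots a_{j-1}^\circ\,a_j\,a_{j+1}^\circ\cdots a_n^\circ)
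=N\sigma_N(a_j)\;\sigma_N(a_1^\circ\cdots a_{j-1}^\circ a_{j+1}^\circ\cdots a_n^\circ).
\]
The argument on the left is $a_1\cdots a_n$ plus a combination of fixed elements of $\I$ with coefficients tending to $0$. Letting $N\to\infty$ gives \eqref{eq:B}.
\end{proof}

\subsection{Asymptotic conditional freeness}

\begin{proof}[Proof of Theorem~\ref{th:c}]
Add the self-adjoint matrix $v_Nv_N^*$ to $\bA_N$, represent it by a new letter $X_0$, and mark this letter only. A pure word containing $X_0$ is a rotation of $X_0z_1\cdots X_0z_r$, where the $z_i$ are words in $X_1,\dots,X_k$. We have
\[
N\tau_N(X_0z_1\cdots X_0z_r)=\varphi_N(z_1)\cdots\varphi_N(z_r),
\]
which converges. So Theorem~\ref{th:B} applies. Since $\varphi_N(P)=N\tau_N(X_0P)$, it gives the stated convergences with $\varphi(P)=\tau'(X_0P)$.

Let $a_1\cdots a_n$ be a centred alternating product. By \eqref{eq:B} and freeness,
\[
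\varphi(a_1\cdots a_n)=
\begin{cases}
\tau'(X_0)\,\tau(a_1\cdots a_n)=0&\text{if }i_1=2,\\
\tau'(X_0a_1)\,\tau(a_2\cdots a_n)=0&\text{if }i_1=1\text{ and }n\ge2 .
\end{cases}
\]
The first line with $n=1$, together with $\varphi(1)=1$, shows that $\varphi=\tau$ on $\A_2$. For $n\ge2$ some factor lies in $\A_2$, so both sides of \eqref{eq:c} vanish.
\end{proof}

\section{Consequence for the spectral measures}\label{sec:spectral}

Let $\C\langle X\rangle$ and $\C\langle Y\rangle$ be conditionally free with respect to $(\tau,\varphi)$. Suppose that $X$ has the moments of $\mu_1$ under $\tau$ and of $\nu_1$ under $\varphi$, and that $Y$ has the moments of $\mu_2$ under both. For compactly supported measures, the convolutions in Theorem~\ref{th:sum} are defined by
\begin{equation}\label{eq:conv}
\int x^n\,d(\mu_1\boxplus\mu_2)=\tau\big((X+Y)^n\big),\qquad
\int x^n\,d(\nu_1\cconv\mu_2)=\varphi\big((X+Y)^n\big).
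\end{equation}
For general measures one uses the reciprocal Cauchy transform $F_\mu(z)=\big(\int\frac{\mu(dx)}{z-x}\big)^{-1}$ on the upper half-plane. There is a unique pair $\omega_1=F_{\lambda_1}$, $\omega_2=F_{\lambda_2}$, with $\lambda_1,\lambda_2$ probability measures, such that
\begin{equation}\label{eq:sub}
F_{\mu_1}(\omega_1(z))=F_{\mu_2}(\omega_2(z))=\omega_1(z)+\omega_2(z)-z
\end{equation}
(see \cite{BB,ChG}). The two convolutions are the probability measures with transforms $F_{\mu_1}\circ\omega_1$ and $F_{\nu_1}\circ\omega_1$. For compact supports this agrees with \eqref{eq:conv} (see \cite{Bel}).

\begin{proof}[Proof of Theorem~\ref{th:sum}]
Apply Theorem~\ref{th:c} with $k=\ell=1$ and $P=(X+Y)^n$. Almost surely, the moments of the two spectral measures converge to the right-hand sides of \eqref{eq:conv}. This finishes the proof for compact supports.

In general it remains to check \eqref{eq:conv} for measures with all moments, which is a routine truncation. Condition $\mu_1,\mu_2,\nu_1$ on $[-R,R]$ and let $R\to\infty$. The right-hand sides of \eqref{eq:conv} are polynomials in the moments of the three measures, so they converge to their untruncated values. Taking $\delta_0$ in place of $\nu_1$ in \eqref{eq:conv} shows that $\lambda_1$ has second moment bounded in $R$, and by symmetry so does $\lambda_2$. These measures are therefore tight. Every limit point solves the untruncated equation \eqref{eq:sub}, because weak convergence implies locally uniform convergence of the transforms. By uniqueness, $\omega_1$ converges to its untruncated version, and hence the two convolutions converge weakly to theirs. Each moment is bounded in $R$, so the left-hand sides of \eqref{eq:conv} also converge to their untruncated values.
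\end{proof}

\section{Proof of Theorem~\ref{th:key}}\label{sec:proof}

\subsection{The loop equation}

Write $\mathbf C=(C_1,\dots,C_\ell)=U_N\bB_NU_N^*$. From now on a word $w$ also denotes the random matrix $w(\bA_N,\mathbf C)$. Let $f$ be a polynomial in the entries of $\ell$ matrices, not involving their complex conjugates; we evaluate it at $\mathbf C$. For $H\in M_N(\C)$, let $\partial_Hf$ be the derivative of $f$ at $\mathbf C$ in the direction $(HC_j-C_jH)_{j\le\ell}$. It is complex-linear in $H$ and obeys the Leibniz rule in $f$.

If $H^*=-H$, then $e^{tH}U_N$ has the law of $U_N$, so $\EE[f(e^{tH}\mathbf Ce^{-tH})]$ does not depend on $t\in\R$. Differentiating at $t=0$ gives
\begin{equation}\label{eq:ibp}
\EE[\partial_Hf]=0 .
\end{equation}
By linearity, \eqref{eq:ibp} holds for every deterministic $H\in M_N(\C)$.

A \emph{trace monomial} of degree $d$ is an expression $T(w_1)\cdots T(w_r)$, where the $w_i$ are non-empty words of total length $d$. A \emph{trace polynomial} is a linear combination of a fixed finite set of trace monomials, with deterministic coefficients bounded in $N$. For a word $w$, let $\partial_wF$ be the result of substituting the random matrix $w$ for $H$ in $\partial_HF$. By \eqref{eq:leibniz}, for every word $z$,
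\begin{equation}\label{eq:merge}
\partial_wT(z)=N^{m(z)-m(wz)}\sum_{z=pq}s(p,q)\,T(pwq),
\end{equation}
and $m(z)\le m(wz)$. Thus $\partial_w$ sends trace polynomials to trace polynomials and raises the degree by the length of $w$.

For an $XY$-word $w$, the failure of $T$ to satisfy \eqref{eq:S} is measured by the \emph{defect}
\[
D_w=T(w)-\psum_{w=pq}c(p,q)\,T(p)T(q).
\]

\begin{lemma}\label{lem:loop}
For every $XY$-word $w$ and every trace polynomial $F$,
\[
\EE[D_wF]=N^{m(w)-2}\,\EE[\partial_wF].
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:ibp} with $H$ the matrix unit $E_{ij}$ and $f=w_{ij}F$, and sum over $i,j$. We have $\sum_{i,j}(pE_{ij}q)_{ij}=\Tr(p)\Tr(q)$ and $\sum_{i,j}w_{ij}\partial_{E_{ij}}F=\partial_wF$. So \eqref{eq:leibniz} gives
\[
\EE\Big[F\sum_{w=pq}s(p,q)\Tr(p)\Tr(q)\Big]+\EE[\partial_wF]=0 .
\]
The sum over $w=pq$ equals $-N^{2-m(w)}D_w$.
\end{proof}

\subsection{Convergence in expectation}

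\begin{proof}[Proof of Theorem~\ref{th:key}(i)]
Fix $d\ge1$ and consider the finitely many trace monomials $F$ of degree $d$. Let $F^S$ be obtained from $F$ by replacing $T$ with $S$; it is bounded in $N$. Set
\[
M=\max_F|\EE[F]|,\qquad
\Delta_r=\max_{F\text{ with }r\text{ factors}}\big|\EE[F]-F^S\big| .
\]
These numbers are finite for each $N$.

If all the words of $F$ are pure, then $F=F^S$. In particular $\Delta_d=0$. Otherwise, after rotating one word, $F=T(w)G$ with $w$ an $XY$-word and $G$ a trace monomial, possibly $1$. Lemma~\ref{lem:loop} and \eqref{eq:S} give
\[
\EE[F]-F^S=\psum_{w=pq}c(p,q)\Big(\EE[T(p)T(q)G]-S(p)S(q)G^S\Big)+N^{m(w)-2}\,\EE[\partial_wG].
\]
Each $T(p)T(q)G$ has degree $d$ and one more factor than $F$. By \eqref{eq:merge}, $\partial_wG$ is a sum of at most $2d$ trace monomials \emph{of the same degree $d$}, with coefficients of modulus at most $1$. Since $N^{m(w)-2}\le\varepsilon_N$,
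\begin{equation}\label{eq:step}
\Delta_r\le d\,\Delta_{r+1}+2d\,\varepsilon_NM\qquad(1\le r<d).
\end{equation}
Hence $\Delta_r\le K\varepsilon_NM$ for all $r$, with $K$ depending only on $d$. It follows that
\[
M\le\max_F|F^S|+K\varepsilon_NM .
\]
As soon as $K\varepsilon_N\le\frac12$, this gives $M\le2\max_F|F^S|=O(1)$. Therefore $\Delta_r=O(\varepsilon_N)$.
\end{proof}

\begin{example}
Take $k=\ell=1$, traceless matrices $A$ and $B$, no marked letter, and $N\ge2$. Put $\alpha=\EE[T(XYXY)]$, $\beta=\EE[T(XY)^2]$ and $\gamma=\EE[T(X^2Y^2)]$. Lemma~\ref{lem:loop} gives
\[
\alpha=-\beta,\qquad \beta=N^{-2}(\gamma-\alpha),\qquad \gamma=\tr_N(A^2)\tr_N(B^2).
\]
The unknown $\alpha$ returns with the factor $N^{-2}$, and $\alpha=-\gamma/(N^2-1)$. This agrees with the value found through matricial cumulants in \cite[Section 5.2.3]{CDG}.
\end{example}

\subsection{Almost sure convergence}

\begin{proof}[Proof of Theorem~\ref{th:key}(ii)]
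Let $z^*$ be the word $z$ read backwards. For a trace polynomial $F$, let $F^*$ be the trace polynomial obtained by reversing all words and conjugating all coefficients. The matrices are self-adjoint, so the values of $F$ and $F^*$ are complex conjugates. By (i), every trace polynomial therefore satisfies
\begin{equation}\label{eq:L2}
\|F\|_2^2:=\EE|F|^2=\EE[FF^*]=O(1).
\end{equation}
Let $w$ be an $XY$-word and $D=D_w$. Lemma~\ref{lem:loop} with $F=D(D^*)^2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:four}
\begin{aligned}
\EE|D|^4&=N^{m(w)-2}\,\EE\big[(D^*)^2\,\partial_wD+2DD^*\,\partial_w(D^*)\big]\\
&\le N^{-1}\big(\EE|D|^4\big)^{1/2}\big(\|\partial_wD\|_2+2\|\partial_w(D^*)\|_2\big).
\end{aligned}
\end{equation}
The last factor is bounded by \eqref{eq:L2}, so $\EE|D|^4=O(N^{-2})$. This is summable in $N$. Hence, almost surely, $D_w\to0$ for each of the countably many $XY$-words $w$. For such a word,
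\[
T(w)-S(w)=D_w+\psum_{w=pq}c(p,q)\big(T(p)T(q)-S(p)S(q)\big).
\]
Recall that $S$ is bounded on each word, that $T=S$ on pure words, and that any other word is a rotation of an $XY$-word. Induction on the length gives $T(w)-S(w)\to0$ for all $w$.
\end{proof}

\section{The orthogonal case}\label{sec:orth}

\begin{theorem}\label{th:orth}
Let the matrices of $\bA_N$ and $\bB_N$ be real symmetric, let $v_N\in\R^N$, and let $U_N$ be Haar distributed on $O(N)$ or on $SO(N)$. Then Theorems~\ref{th:B}, \ref{th:c} and~\ref{th:sum} hold unchanged, and Theorem~\ref{th:rate} holds with error $O(N^{-1})$.
\end{theorem}

\begin{proof}
By Sections~\ref{sec:asymp} and~\ref{sec:spectral}, it is enough to prove Theorem~\ref{th:key} with $\varepsilon_N=N^{-1}$. For both groups, \eqref{eq:ibp} holds when $H$ is real and antisymmetric, since then $e^{tH}\in SO(N)$. Repeat the proof of Lemma~\ref{lem:loop} with $H=E_{ij}-E_{ji}$. The transpose of the matrix $z$ is now $z^*$, so the additional sums are
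\[
\sum_{i,j}(pE_{ji}q)_{ij}=\Tr(pq^*),\qquad \sum_{i,j}w_{ij}\partial_{E_{ji}}F=\partial_{w^*}F .
\]
With $R_w=\sum_{w=pq}s(p,q)\,T(pq^*)$, the loop equation becomes
\[
\EE[D_wF]=N^{m(w)-2}\,\EE[\partial_wF-\partial_{w^*}F]-N^{-1}\,\EE[R_wF].
\]
The two new terms also preserve the total degree and carry a factor at most $N^{-1}$. In the proof of (i), each of them contributes at most $2d$ monomials of degree $d$, so \eqref{eq:step} holds with $6d$ in place of $2d$. In the proof of (ii), the last factor of \eqref{eq:four} is increased by
\[
\|\partial_{w^*}D\|_2+2\|\partial_{w^*}(D^*)\|_2+\|R_wD\|_2,
\]
which is bounded by \eqref{eq:L2}. The rest of both proofs is unchanged.
\end{proof}

\end{document}
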